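\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Realizations of minimally rigid graphs]{Realization numbers of minimally rigid graphs in all dimensions and parallel edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every fixed dimension, the number of complex realizations of an arbitrary minimally rigid graph is at least exponential in the number of vertices. The proof constructs an infinitesimally rigid realization with linearly many parallel edges and then flattens it in their common direction. We also show that the best possible base of the exponential tends to $1$ as the dimension grows.
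\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge 2$ be an integer and $G=(V,E)$ a simple graph with $n\ge d+1$ vertices. A \textit{realization} of $G$ is a family $p=(p_v)_{v\in V}$ of points of $\C^d$. Writing $x\cdot y=\sum_i x_iy_i$ and $|x|^2=x\cdot x$, we record its squared edge lengths by the map
\begin{align*}
 f_G\colon (\C^d)^V\rightarrow \C^E, \qquad f_G(p)\coloneqq\bigl(|p_u-p_v|^2\bigr)_{uv\in E}.
\end{align*}
Two realizations are \textit{congruent} if they differ by an element of the isometry group ${\rm O}_d(\C)\ltimes\C^d$. The graph $G$ is \textit{minimally $d$-rigid} if $|E|=dn-\binom{d+1}{2}$ and $f_G$ is dominant. In this case a general fiber of $f_G$ consists of finitely many congruence classes, and their number $c_d(G)$ is called the \textit{realization number} of $G$. It is the algebraic degree of the problem of recovering $n$ points from a minimal set of distances, and it has been studied by many authors (e.g.\ \cite{BEV,BS,CGGKLS,DG,GKT,JO}).

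B\'ezout's theorem bounds $c_d(G)$ from above by an exponential function of $n$. In the other direction, Hendrickson's theorem (\cite{He}) gives $c_d(G)\ge 2$ for $n\ge d+2$. Jackson and Owen (\cite{JO}) conjectured that $c_2(G)\ge 2^{n-3}$, and they proved this for planar graphs. The direct analogue $c_d(G)\ge 2^{n-d-1}$ already fails for $d=3$, by computations of Grasegger-Koutschan-Tsigaridas (\cite{GKT}). This leaves the question of whether, in each dimension, all minimally rigid graphs have exponentially many realizations.

In this paper, we answer the question affirmatively. We prove that every minimally $d$-rigid graph $G$ with $n$ vertices satisfies
\begin{align}\label{intro: lower}
 \log_2 c_d(G)\ \ge\ \frac{n}{18d^2(d+1)}-1
\end{align}
(Theorem~\ref{thm: lower bound}). As far as we are aware, for $d\ge 4$ it was not known even that $c_d(G)$ must tend to infinity with $n$.

The proof has two steps, and it needs no inductive construction of minimally rigid graphs. We first show that $G$ has an infinitesimally rigid realization in which linearly many edges are parallel (Proposition~\ref{prop: parallel}). We then flatten this realization in the direction of those edges. In the limit, the equation of each of them prescribes the square of a linear form, and so contributes a factor $2$ to the degree (Proposition~\ref{prop: flatten}).

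We also show that the exponent in \eqref{intro: lower} cannot be made independent of $d$. Let $\mu_d(n)$ be the least realization number of a minimally $d$-rigid graph with $n$ vertices. Then the limit $\gamma_d=\lim_{n\to\infty}\frac1n\log_2\mu_d(n)$ exists, and
\begin{align}\label{intro: rate}
 \frac{1}{18d^2(d+1)}\ \le\ \gamma_d\ \le\ \frac{2\log_2(4d+4)}{d+2}
\end{align}
(Theorem~\ref{thm: rate}). We do not determine the exact order of $\gamma_d$, and all our counts are over $\C$. In Section~\ref{sec: relations}, we compare our arguments with earlier ones, and we deduce exponential lower bounds for low-rank matrix completion and for the degrees of circuit polynomials.

\section{Basic notations}\label{sec: basic}
This section collects standard facts on rigidity (cf.\ \cite{AR,DG,JO}), with proofs in the form that we need. All graphs have at least $d+1$ vertices unless stated otherwise. We denote the standard basis of $\C^d$ by $e_1,\ldots,e_d$, and we set
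\begin{align*}
 N\coloneqq\binom{d+1}{2}.
\end{align*}
A statement holds for a \textit{general} point if it holds on a non-empty Zariski open set.

\subsection{Rigidity matrices}
The differential of $f_G$ at $p$ is $2R(p)$, where the \textit{rigidity matrix} $R(p)$ is given by
\begin{align*}
 R(p)q=\bigl((p_u-p_v)\cdot(q_u-q_v)\bigr)_{uv\in E}\qquad (q\in(\C^d)^V).
\end{align*}
Its kernel contains the \textit{trivial motions} $q_v=Ap_v+b$, where $A$ is skew-symmetric and $b\in\C^d$. We call $p$ \textit{spanning} if its points affinely span $\C^d$. In this case the trivial motions form a space of dimension $N$. A skew-symmetric matrix never has rank $1$. Hence, for skew-symmetric $A$,
\begin{align}\label{eq: trivial}
 Ax+b \text{ vanishes at $d$ affinely independent points}\ \Longrightarrow\ A=0,\ b=0.
\end{align}

\begin{definition}
A realization $p$ of $G$ is \textit{regular} if the rows of $R(p)$ are linearly independent.
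\end{definition}

The map $f_G$ is dominant exactly when a regular realization exists. Regularity is a Zariski open condition, so our notion of minimal $d$-rigidity agrees with the usual one in $\R^d$.

\begin{lemma}\label{lem: basic}
Let $G$ be minimally $d$-rigid.
\begin{itemize}
 \item[(1)] Invertible affine maps of $\C^d$ preserve regularity.
 \item[(2)] A regular realization $p$ is spanning, and $\ker R(p)$ consists of the trivial motions.
 \item[(3)] The graph $G$ is connected, and each vertex has degree at least $d$.
\end{itemize}
\end{lemma}

\begin{proof}
The claim (1) follows from the identity $R(Mp+b)q=R(p)(M^{T}q)$.

For (2), regularity means that $\dim\ker R(p)=N$. Suppose that $p$ is not spanning. By (1) we may assume that it lies in $\C^{d-1}\times\{0\}$, and after a small perturbation we may assume that it spans this hyperplane. Then $\ker R(p)$ contains the trivial motions of $\C^{d-1}$ and all of $(\C e_d)^V$. Its dimension is therefore at least $\binom d2+n>N$, a contradiction. Thus $p$ is spanning, and the trivial motions fill the kernel.

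For (3), take a regular $p$ in which any $d+1$ points are affinely independent. A vertex of degree less than $d$ would give a non-zero element of $\ker R(p)$ supported at that vertex. This contradicts (2) and \eqref{eq: trivial}. In particular, each connected component has more than $d$ vertices. If $G$ were disconnected, then translating a single component would give the same contradiction.
\end{proof}

\subsection{Realization numbers as degrees}
Let $g\colon X\rightarrow Y$ be a dominant polynomial map between complex vector spaces of the same dimension. We call $x\in X$ a \textit{simple point} of $g$ if the differential of $g$ at $x$ is invertible. A general fiber of $g$ consists of exactly $\deg g$ points, all of them simple, and the degree is multiplicative under composition. Simple points persist in nearby fibers by the inverse function theorem. Therefore,
\begin{align}\label{eq: simple}
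 \text{every fiber of $g$ contains at most $\deg g$ simple points.}
\end{align}

\begin{lemma}\label{lem: general fiber}
Let $G$ be minimally $d$-rigid, and let $U\subseteq(\C^d)^V$ be a non-empty Zariski open set which is stable under congruence. For general $\ell\in\C^E$, the fiber $f_G^{-1}(\ell)$ is a non-empty finite union of congruence classes, and it is contained in $U$.
\end{lemma}

\begin{proof}
After shrinking $U$, we may assume that its elements are spanning. A spanning realization has trivial stabilizer in the isometry group, and its congruence class is the set of all realizations with the same pairwise squared distances. This class is therefore closed and of pure dimension $N$.

Since $f_G$ is dominant, a general fiber is non-empty and of pure dimension $N$, and it meets the complement of $U$ in dimension less than $N$. Thus each irreducible component $Y$ of the fiber has a point $p\in U$ lying on no other component. The class of $p$ is a union of components of the fiber, so it contains $Y$.
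\end{proof}

For distinct vertices $v_0,\ldots,v_{d-1}$ of $G$, we define the space of \textit{pinned realizations} by
\begin{align}\label{eq: pinned}
 X\coloneqq\{p\in(\C^d)^V\mid p_{v_0}=0,\ p_{v_i}\in\langle e_1,\ldots,e_i\rangle\ (1\le i\le d-1)\}.
\end{align}
This is a vector space of dimension $dn-N$. The next lemma also shows that $c_d(G)$ is well-defined.

\begin{lemma}\label{lem: pinned}
If $G$ is minimally $d$-rigid, then $f_G|_X\colon X\rightarrow\C^E$ is dominant of degree $2^dc_d(G)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of spanning realizations $p$ such that the Gram matrix of $p_{v_1}-p_{v_0},\ldots,p_{v_i}-p_{v_0}$ is invertible for each $1\le i\le d-1$. For $p\in U$, the Gram--Schmidt process shows that exactly $2^d$ orthonormal bases of $\C^d$ are adapted to the flag spanned by these vectors. Hence exactly $2^d$ isometries carry $p$ into $X$, and the images are distinct since $p$ is spanning. Now apply Lemma~\ref{lem: general fiber}.
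\end{proof}

\subsection{Two operations on graphs}

\begin{lemma}\label{lem: operations}
The following hold.
\begin{itemize}
 \item[(1)] Let $G'$ be obtained from a minimally $d$-rigid graph $G$ by joining a new vertex to $d$ vertices of $G$. Then $G'$ is minimally $d$-rigid, and $c_d(G')\le 2c_d(G)$.
 \item[(2)] Let $G_1$ and $G_2$ be minimally $d$-rigid graphs whose intersection is a complete graph on $d$ vertices. Then $G=G_1\cup G_2$ is minimally $d$-rigid, and $c_d(G)=2c_d(G_1)c_d(G_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), the rigidity matrix of a general realization of $G'$ is block triangular, and the new $d\times d$ block is invertible. Thus $G'$ is minimally $d$-rigid. Fix general edge lengths. By Lemma~\ref{lem: general fiber}, in each corresponding realization of $G$, the $d$ neighbors of the new vertex span a hyperplane whose normal vector is not isotropic. The differences of the $d$ new equations confine the new vertex to a line normal to this hyperplane. On this line the remaining equation has degree $2$. Hence there are at most two extensions.

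In (2), the graph $G$ has the required number of edges because $N+\binom d2=d^2$. For general $p$, an element of $\ker R(p)$ restricts to a trivial motion on each $G_i$, and these two motions are given by the same affine map by \eqref{eq: trivial}. Thus $G$ is minimally $d$-rigid. We now pin the $d$ common vertices and fix general edge lengths. The common vertices have $2^{d-1}$ pinned positions, which are permuted transitively by sign changes of the coordinates. By Lemma~\ref{lem: pinned}, each position extends to $G_i$ in $2c_d(G_i)$ ways. It follows that $2^dc_d(G)=2^{d-1}\cdot 2c_d(G_1)\cdot2c_d(G_2)$.
\end{proof}

\section{Realizations with parallel edges}\label{sec: parallel}
We say that some edges of $G$ are \textit{parallel} in $p$ if their vectors $p_u-p_v$ lie on a common line through the origin. These vectors are non-zero when $p$ is regular. Our aim in this section is to find a regular realization with many parallel edges.

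\begin{example}\label{ex: path}
Let $P_n$ be the graph on $\{0,1,\ldots,n-1\}$ in which $i$ and $j$ are adjacent when $1\le |i-j|\le d$. It has $dn-N$ edges. Take affinely independent points $a_0,\ldots,a_{d-1}\in\C^{d-1}$, and set
\begin{align*}
 p_i=(a_{i\bmod d},\,i)\in\C^{d-1}\times\C .
\end{align*}
Any $d+1$ consecutive points are affinely independent. Hence the edges from each vertex to earlier vertices have linearly independent vectors, which implies that $p$ is regular. The $n-d$ edges $\{i,i+d\}$ are parallel in $p$.
\end{example}

For an arbitrary graph, making one more edge parallel to a given direction may destroy regularity. We avoid this difficulty by preparing a bounded list of directions, at least one of which is available at each step.

\subsection{Test vectors for determinants}
By a \textit{determinant of size $m$}, we mean a polynomial on $\C^d$ which is the determinant of an $m\times m$ matrix of affine linear functions. Adding an identity block shows that a determinant of size less than $m$ is also one of size $m$. The following dimension argument is in the spirit of Heintz-Schnorr (\cite{HS}).

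\begin{lemma}\label{lem: test vectors}
Let $m\ge1$ and $K=(d+1)m^2$. There exist $x_1,\ldots,x_K\in\C^d$ such that no non-zero determinant of size $m$ vanishes at all of $x_1,\ldots,x_K$.
\end{lemma}

\begin{proof}
In the vector space of polynomials of degree at most $m$, let $Z_0$ be the Zariski closure of the set of determinants of size $m$. It is stable under scalar multiplication. The matrices in question depend on $K$ parameters, so $\dim Z_0\le K$. We choose $x_1,\ldots,x_K$ successively so that
\begin{align*}
 Z_j\coloneqq\{\varphi\in Z_0\mid \varphi(x_1)=\cdots=\varphi(x_j)=0\}
\end{align*}
has dimension at most $K-j$. Suppose that this is done for some $j<K$. Pick a non-zero polynomial in each irreducible component of $Z_j$ of positive dimension, and let $x_{j+1}$ be a point where none of these finitely many polynomials vanishes. The hyperplane $\varphi(x_{j+1})=0$ contains none of these components, and hence $\dim Z_{j+1}\le K-j-1$.

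In the end, $Z_K$ is finite and stable under scalar multiplication. Thus $Z_K=\{0\}$.
\end{proof}

\subsection{Moving one vertex at a time}
We fix $m$, and we take $K$ and $x_1,\ldots,x_K$ as in Lemma~\ref{lem: test vectors}. They depend only on $d$ and $m$.

\begin{lemma}\label{lem: move}
Let $p$ be a regular realization of $G$, let $v$ be a vertex of degree at most $m$, and let $u\ne v$ be another vertex. There exists $1\le k\le K$ such that $p$ remains regular when $p_v$ is replaced by $p_u+x_k$.
\end{lemma}

\begin{proof}
For $x\in\C^d$, let $p(x)$ be the realization obtained from $p$ by replacing $p_v$ with $p_u+x$. Choose $|E|$ columns on which the minor of $R(p)$ is non-zero, and let $M(x)$ be the square submatrix of $R(p(x))$ on the same columns. The polynomial $\det M(x)$ is non-zero at $x=p_v-p_u$.

The rows of $M(x)$ for the edges not containing $v$ are constant and linearly independent. The other $\deg v$ rows are affine linear in $x$. After permuting the rows and multiplying from the right by a constant invertible matrix, $M(x)$ takes the form
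\begin{align*}
 \begin{pmatrix} I&0\\ *&M'(x)\end{pmatrix},
\end{align*}
where $M'(x)$ is a square matrix of size $\deg v$ with affine linear entries. Hence $\det M(x)$ is a non-zero determinant of size $m$. By Lemma~\ref{lem: test vectors}, we have $\det M(x_k)\ne0$ for some $k$, and then $p(x_k)$ is regular.
\end{proof}

\begin{proposition}\label{prop: parallel}
Every minimally $d$-rigid graph $G$ with $n$ vertices has a regular realization in which at least $n/(18d^2(d+1))$ edges are parallel.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: basic}~(3), we can choose a spanning tree of $G$ with a root $r$. For $v\ne r$, we denote the parent of $v$ by $\pi(v)$. By the same lemma, every summand of
\begin{align*}
 \sum_{v\in V}(\deg v-d)=2|E|-dn=d(n-d-1)
\end{align*}
is non-negative. Hence at most $(n-d-1)/2$ vertices have degree greater than $3d$, and the set
\begin{align*}
 S\coloneqq\{v\in V\setminus\{r\}\mid \deg v\le 3d\}
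\end{align*}
has at least $n/2$ elements. We take $m=3d$, so that $K=9d^2(d+1)$.

Start with any regular realization, and go through the vertices of $S$ in weakly increasing order of their depth in the tree. When we reach $v$, we apply Lemma~\ref{lem: move} with $u=\pi(v)$. This moves $v$ alone, keeps the realization regular, and achieves
\begin{align}\label{eq: edge vector}
 p_v-p_{\pi(v)}\in\{x_1,\ldots,x_K\}.
\end{align}
Neither $v$ nor $\pi(v)$ is moved afterwards, because $\pi(v)$ has smaller depth than $v$. Thus the final realization is regular and satisfies \eqref{eq: edge vector} for all $v\in S$. The edges $\{v,\pi(v)\}$ for $v\in S$ are distinct, and at least $|S|/K\ge n/(2K)$ of them receive the same vector $x_k$.
\end{proof}

\section{Flattening and the lower bound}\label{sec: flatten}
In this section, we turn parallel edges into realizations. Affine maps preserve regularity although they change the edge lengths, and this allows us to compress one coordinate without losing dominance in the limit.

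\subsection{The flattened edge map}
Using $\C^d=\C^{d-1}\times\C$, we write a realization as a pair $(w,y)$ with $w\in(\C^{d-1})^V$ and $y\in\C^V$. The space $X$ in \eqref{eq: pinned} is defined by the vanishing of coordinates, so it splits accordingly as $X=X'\oplus X''$.

\begin{definition}
Fix $a\in X'$. For $\varepsilon\in\C$, we define $g_\varepsilon\colon X\rightarrow\C^E$ by
\begin{align}\label{eq: def of g}
 g_\varepsilon(w,y)_{uv}\coloneqq 2(a_u-a_v)\cdot(w_u-w_v)+(y_u-y_v)^2+\varepsilon^2|w_u-w_v|^2 .
\end{align}
We call $g_0$ the \textit{flattened edge map} at $a$.
\end{definition}

Expanding the squares gives
\begin{align}\label{eq: rescale}
 f_G(a+\varepsilon^2w,\ \varepsilon y)=f_G(a,0)+\varepsilon^2g_\varepsilon(w,y).
\end{align}
Thus, for $\varepsilon\ne0$, the map $g_\varepsilon$ differs from $f_G|_X$ only by affine isomorphisms of the source and the target.

\begin{example}
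Let $d=2$, and let $G=P_4$ be the graph of Example~\ref{ex: path}. We pin the vertices $0$ and $1$, so that $w_0=y_0=y_1=0$, and we take $a=(0,1,0,1)$. On the edges $01,02,12,13,23$, the components of $g_0$ are
\begin{align*}
 2w_1,\quad y_2^2,\quad 2(w_1-w_2)+y_2^2,\quad y_3^2,\quad 2(w_3-w_2)+(y_2-y_3)^2 .
\end{align*}
The parallel edges $02$ and $13$ give pure squares, and $\deg g_0=4$.
\end{example}

\begin{proposition}\label{prop: flatten}
Let $G$ be minimally $d$-rigid. If $G$ has a regular realization in which $t\ge1$ edges are parallel, then
\begin{align*}
 c_d(G)\ge 2^{t-1}.
\end{align*}
\end{proposition}

\begin{proof}
Let $p$ be such a realization, $F$ the set of these $t$ edges, and $x\ne0$ their common direction. By Lemma~\ref{lem: basic}~(2), there are vertices $v_0,\ldots,v_{d-1}$ such that
\begin{align*}
 p_{v_1}-p_{v_0},\ \ldots,\ p_{v_{d-1}}-p_{v_0},\ x
\end{align*}
is a basis of $\C^d$. By Lemma~\ref{lem: basic}~(1), we may assume that
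\begin{align}\label{eq: normalize}
 p_{v_0}=0,\qquad p_{v_i}=e_i\quad(1\le i\le d-1),\qquad x=e_d .
\end{align}
We pin these vertices and write $p=(a,y^0)\in X'\oplus X''$. Then we have
\begin{align}\label{eq: vertical}
 a_u=a_v\qquad\text{for all } uv\in F.
\end{align}
Let $g_\varepsilon$ be the maps \eqref{eq: def of g} for this $a$.

We first show that $g_0$ is dominant. By \eqref{eq: def of g}, its differential at $(0,y^0)$ is the restriction of $2R(p)$ to $X$. Let $q\in X\cap\ker R(p)$. Lemma~\ref{lem: basic}~(2) gives $q_v=Ap_v+b$ with $A$ skew-symmetric. By \eqref{eq: normalize}, the condition $q\in X$ says that $b=0$ and that $A$ is upper triangular. Hence $q=0$. Since $\dim X=|E|$, the differential is invertible, and $g_0$ is dominant.

We next estimate its degree. By \eqref{eq: vertical}, we have $g_0(w,y)_{uv}=(y_u-y_v)^2$ for $uv\in F$. Orient the edges of $F$ arbitrarily, and define $h\colon X\rightarrow\C^E$ by
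\begin{align*}
 h(w,y)_{uv}\coloneqq
 \begin{cases}
  y_u-y_v &\text{if } uv\in F,\\
  g_0(w,y)_{uv} &\text{if } uv\notin F.
 \end{cases}
\end{align*}
Then $g_0=s\circ h$, where $s\colon\C^E\rightarrow\C^E$ squares the coordinates indexed by $F$ and keeps the others. The image of $h$ has dimension $|E|$ because the image of $g_0$ does. So $h$ is dominant, and
\begin{align*}
 \deg g_0=2^t\deg h\ge2^t .
\end{align*}

Choose $\ell\in\C^E$ such that $g_0^{-1}(\ell)$ contains $2^t$ simple points. By the implicit function theorem, for small $\varepsilon$ they deform continuously to $2^t$ distinct simple points of $g_\varepsilon$ in $g_\varepsilon^{-1}(\ell)$. For small $\varepsilon\neq0$, the identity \eqref{eq: rescale} turns them into a set $Y_\varepsilon$ of $2^t$ simple points of $f_G|_X$ in the fiber over $f_G(a,0)+\varepsilon^2\ell$. All points of $Y_\varepsilon$ converge to $(a,0)$ as $\varepsilon\to0$.

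Finally, consider the $2^{d-1}$ sign changes of the first $d-1$ coordinates of $\C^d$. They preserve $X$ and $f_G$, and they send $(a,0)$ to distinct points by \eqref{eq: normalize}. Hence, for small $\varepsilon\ne0$, they send $Y_\varepsilon$ to pairwise disjoint sets. We have found $2^{t+d-1}$ simple points in one fiber of $f_G|_X$. By \eqref{eq: simple} and Lemma~\ref{lem: pinned}, we conclude that $2^dc_d(G)\ge2^{t+d-1}$.
\end{proof}

\begin{example}
For the graph $P_n$ of Example~\ref{ex: path}, the proposition gives $c_d(P_n)\ge2^{n-d-1}$. On the other hand, $P_{d+1}$ is complete, so $c_d(P_{d+1})=1$. Lemma~\ref{lem: operations}~(1) then gives $c_d(P_n)\le 2^{n-d-1}$. Thus Proposition~\ref{prop: flatten} is sharp for all $d$ and $t$.
\end{example}

\subsection{The exponential lower bound}
We can now prove the main result.

\begin{theorem}\label{thm: lower bound}
Let $d\ge2$. Every minimally $d$-rigid graph $G$ with $n\ge d+1$ vertices satisfies
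\begin{align*}
 c_d(G)\ \ge\ 2^{\frac{n}{18d^2(d+1)}-1}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop: flatten} to the realization given by Proposition~\ref{prop: parallel}.
\end{proof}

\section{The growth rate and complete bipartite graphs}\label{sec: rate}
We now study how the best exponent in Theorem~\ref{thm: lower bound} depends on $d$. Let $B_d$ be the complete bipartite graph with parts of sizes $d+1$ and $N$. We call the vertices of the first part the \textit{hubs}. This graph has $\binom{d+2}{2}$ vertices, and its number of edges is
\begin{align*}
 (d+1)N=d\binom{d+2}{2}-N .
\end{align*}
The following lemma is a special case of the work of Bolker-Roth (\cite{BR}). We include a direct proof.

\begin{lemma}\label{lem: bipartite rigid}
The graph $B_d$ is minimally $d$-rigid.
\end{lemma}

\begin{proof}
The polynomials of degree at most $2$ on $\C^d$ form a space of dimension $\binom{d+2}{2}$. Hence, in a general realization $p$, the hubs $a_0,\ldots,a_d$ are affinely independent, and no non-zero polynomial of degree at most $2$ vanishes at all vertices. It is enough to show that every $q\in\ker R(p)$ is a trivial motion.

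Let $\Phi\colon\C^d\rightarrow\C^d$ be the affine map which sends each $a_i$ to the value of $q$ at that hub. Denoting the barycentric coordinates of $z\in\C^d$ by $\lambda_0(z),\ldots,\lambda_d(z)$, we set
\begin{align*}
 \varphi(z)\coloneqq\sum_{i=0}^d\lambda_i(z)\,(z-a_i)\cdot\Phi(a_i)
 =z\cdot\Phi(z)-\sum_{i=0}^d\lambda_i(z)\,a_i\cdot\Phi(a_i).
\end{align*}
This polynomial has degree at most $2$ and vanishes at the hubs. If $z=p_v$ for another vertex $v$, then $(z-a_i)\cdot\Phi(a_i)=(z-a_i)\cdot q_v$ for all $i$. Since $\sum_i\lambda_i(z)(z-a_i)=0$, we get $\varphi(z)=0$ in this case as well. Therefore $\varphi$ is identically zero, and its quadratic part shows that the linear part of $\Phi$ is skew-symmetric.

Subtracting the trivial motion given by $\Phi$, we may assume that $q$ vanishes at the hubs. For any other vertex $v$, the vector $q_v$ is then orthogonal to $p_v-a_0,\ldots,p_v-a_d$. These vectors span $\C^d$, so $q_v=0$.
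\end{proof}

Although $B_d$ has about $d^2/2$ vertices, all but $2d+1$ of the equations for its realizations can be made linear.

\begin{proposition}\label{prop: bipartite count}
We have $c_d(B_d)\le2^{d+1}(d+1)^d$.
\end{proposition}

\begin{proof}
Fix general squared lengths $\ell_{ij}$ for $0\le i\le d$ and $1\le j\le N$. We count the congruence classes of solutions of $|z_j-a_i|^2=\ell_{ij}$. By Lemma~\ref{lem: general fiber}, the hubs $a_0,\ldots,a_d$ are affinely independent in every solution. We translate so that $a_0=0$. Let $\Gamma$ be the Gram matrix of $a_1,\ldots,a_d$, and set
\begin{align*}
 Q\coloneqq\Gamma^{-1},\qquad \sigma\coloneqq(\Gamma_{11},\ldots,\Gamma_{dd}),\qquad u_j\coloneqq(\ell_{0j}-\ell_{ij})_{1\le i\le d}.
\end{align*}
The equations for $z_j$ are equivalent to
\begin{align*}
 (2a_i\cdot z_j)_{1\le i\le d}=u_j+\sigma\qquad\text{and}\qquad |z_j|^2=\ell_{0j}.
\end{align*}
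The former determines $z_j$, and the latter then becomes
\begin{align}\label{eq: inverse Gram}
 (u_j+\sigma)\cdot Q(u_j+\sigma)=4\ell_{0j}\qquad(1\le j\le N).
\end{align}
Every invertible symmetric matrix is the Gram matrix of a basis of $\C^d$, and this basis is unique up to ${\rm O}_d(\C)$. Hence $c_d(B_d)$ is the number of invertible symmetric matrices $\Gamma$ satisfying \eqref{eq: inverse Gram}.

Let $\Lambda$ be the affine space of triples $(Q,b,c)$, consisting of a symmetric matrix, a vector and a scalar, such that
\begin{align*}
 u_j\cdot Qu_j+2b\cdot u_j+c=4\ell_{0j}\qquad(1\le j\le N).
\end{align*}
The points $u_1,\ldots,u_N$ are general, so they impose independent conditions on polynomials of degree at most $2$. Thus $\dim\Lambda=\binom{d+2}{2}-N=d+1$. For $((Q,b,c),\sigma)\in\Lambda\times\C^d$, consider the $2d+1$ equations
\begin{align}\label{eq: small system}
 b=Q\sigma,\qquad c=b\cdot\sigma,\qquad \sigma_i\det Q=(\adj Q)_{ii}\quad(1\le i\le d),
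\end{align}
where $\adj Q$ is the adjugate matrix. Their solutions with $\det Q\ne0$ correspond bijectively to the matrices $\Gamma$ above. These solutions form a finite open subset of the solution set, so they are isolated. The system \eqref{eq: small system} has $d+1$ equations of degree at most $2$ and $d$ equations of degree at most $d+1$. By B\'ezout's theorem, its number of isolated solutions is at most the product of these degrees.
\end{proof}

As in the introduction, $\mu_d(n)$ denotes the least value of $c_d(G)$ over all minimally $d$-rigid graphs $G$ with $n$ vertices.

\begin{theorem}\label{thm: rate}
For each $d\ge2$, the limit $\gamma_d=\lim_{n\to\infty}\frac1n\log_2\mu_d(n)$ exists, and
\begin{align*}
 \frac{1}{18d^2(d+1)}\ \le\ \gamma_d\ \le\ \frac{2\log_2(4d+4)}{d+2}.
\end{align*}
In particular, $\gamma_d>0$ for every $d$, and $\gamma_d\to0$ as $d\to\infty$.
\end{theorem}

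\begin{proof}
Let $H$ be a minimally $d$-rigid graph with $h$ vertices. Add $d$ new vertices one at a time, joining the $i$-th of them to the previous $i-1$ new vertices and to $d-i+1$ vertices of $H$. By Lemma~\ref{lem: operations}~(1), the resulting graph $H^+$ is minimally $d$-rigid, and $c_d(H^+)\le2^dc_d(H)$. The new vertices form a complete graph.

Write a large integer $n$ as $n=d+kh+j$ with $k\ge1$ and $0\le j<h$. Glue $k$ copies of $H^+$ along this complete graph, and then add $j$ further vertices as in Lemma~\ref{lem: operations}~(1). By both parts of that lemma, we obtain
\begin{align*}
 \mu_d(n)\le2^{h}\bigl(2^{d+1}c_d(H)\bigr)^k .
\end{align*}
It follows that
\begin{align}\label{eq: limsup}
 \limsup_{n\to\infty}\frac{\log_2\mu_d(n)}{n}\le\frac{d+1+\log_2c_d(H)}{h}.
\end{align}
Choosing $H$ with $c_d(H)=\mu_d(h)$ and taking the lower limit as $h\to\infty$, we see that $\gamma_d$ exists.

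The lower bound for $\gamma_d$ follows from Theorem~\ref{thm: lower bound}. For the upper bound, we take $H=B_d$ in \eqref{eq: limsup}. Then $h=(d+1)(d+2)/2$, and Proposition~\ref{prop: bipartite count} gives
\begin{align*}
 d+1+\log_2c_d(B_d)\le 2(d+1)+d\log_2(d+1)\le(d+1)\log_2(4d+4),
\end{align*}
as required.
\end{proof}

\begin{remark}
By \eqref{eq: limsup}, every minimally $d$-rigid graph $G$ with $n$ vertices satisfies $c_d(G)\ge2^{\gamma_dn-d-1}$. Thus $2^{\gamma_d}$ is the largest base for which an exponential lower bound holds in dimension $d$.
\end{remark}

\section{Relations to other works}\label{sec: relations}
We close by describing the earlier work closest to ours, and by giving two consequences of Theorem~\ref{thm: lower bound}.

\subsection{Relations to known bounds}
Most earlier estimates concern the \textit{largest} realization number for a given $n$. Upper bounds were obtained by Borcea-Streinu (\cite{BS}) and Bartzos-Emiris-Vidunas (\cite{BEV}). The lower bounds in \cite{BS,GKT} come from particular families of graphs, built by gluing copies of a small graph which has many realizations. The proof of Theorem~\ref{thm: rate} uses the same kind of gluing, applied to a graph which has few realizations.

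For $d=2$, the realization number can be computed by the recursion of Capco-Gallet-Grasegger-Koutschan-Lubbes-Schicho (\cite{CGGKLS}), and it can be expressed in terms of Bergman fans (see \cite{CDGGGS}). These descriptions rest on the factorization of $x_1^2+x_2^2$ into linear forms, which is not available for $d\ge3$. In the plane, our bound is weaker than the one conjectured by Jackson-Owen (\cite{JO}). The purpose of Theorem~\ref{thm: lower bound} is to cover all dimensions.

The comparison of $f_G$ with $g_0$ in Section~\ref{sec: flatten} is a form of the degeneration from a secant map to a tangential projection, which Ciliberto-Russo (\cite{CR}) used to bound secant degrees from below. Our contribution is the choice of a special center of projection at which the limit map is still dominant and factors through many squares. The test vectors used to find this center go back to Heintz-Schnorr (\cite{HS}).

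Two questions are not settled here. The first is the order of $\gamma_d$, which \eqref{intro: rate} places between $d^{-3}$ and $(\log d)/d$. The second is whether, in every dimension, the edge lengths can always be chosen so that exponentially many realizations are real. Our proof does not show this, because the map $h$ in Proposition~\ref{prop: flatten} need not have real preimages for all choices of signs.

\subsection{Relations to matrix completion and circuit polynomials}
Realizations of a cone over a graph correspond to low-rank completions of a symmetric matrix, and also to realizations of the graph on a sphere (cf.\ \cite{DG}). Let $G=(V,E)$ be a graph with $n\ge d$ vertices. By a \textit{$G$-partial matrix}, we mean a choice of the diagonal entries and of the entries indexed by $E$ in a complex symmetric $n\times n$ matrix. The symmetric matrices of rank at most $d$ form a variety of dimension $dn-\binom d2$.

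\begin{corollary}
Suppose that $n+|E|=dn-\binom d2$ and that a general $G$-partial matrix has a completion of rank at most $d$. Then the number of such completions is finite and at least
\begin{align*}
 2^{\frac{n+1}{18d^2(d+1)}-1}.
\end{align*}
\end{corollary}

\begin{proof}
Let $\widehat G$ be obtained from $G$ by joining a new vertex $o$ to all vertices. It has $d(n+1)-N$ edges. The symmetric matrices of rank at most $d$ are exactly the Gram matrices of the vectors $p_v-p_o$ $(v\in V)$ for realizations $p$ of $\widehat G$. The specified entries are related to $f_{\widehat G}(p)$ by a linear isomorphism. Hence $\widehat G$ is minimally $d$-rigid. By Lemma~\ref{lem: general fiber}, a general fiber of $f_{\widehat G}$ consists of spanning realizations, and two of these are congruent exactly when their Gram matrices agree. The number of completions is therefore $c_d(\widehat G)$, and Theorem~\ref{thm: lower bound} applies.
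\end{proof}

Adding an edge $e$ to a minimally $d$-rigid graph $G$ produces a polynomial relation among the squared lengths. The irreducible such relation is called a \textit{circuit polynomial}, and Mali\'c-Streinu (\cite{MS}) studied its computation in the plane. We say that $G+e$ is \textit{globally $d$-rigid} if a general complex realization $p$ is determined up to congruence by $f_{G+e}(p)$. Gortler-Thurston (\cite{GT}) proved that this is equivalent to generic global rigidity in $\R^d$.

\begin{corollary}
Let $G$ be minimally $d$-rigid with $n$ vertices, and let $e$ be a non-edge such that $G+e$ is globally $d$-rigid. If a non-zero polynomial $\Psi$ vanishes on the image of $f_{G+e}$, then its degree in the variable corresponding to $e$ is at least
\begin{align*}
 2^{\frac{n}{18d^2(d+1)}-1}.
\end{align*}
\end{corollary}

\begin{proof}
Take a general $\ell\in\C^E$. By Lemma~\ref{lem: general fiber}, every $p\in f_G^{-1}(\ell)$ is determined up to congruence by $f_{G+e}(p)$. Hence the squared length of $e$ takes $c_d(G)$ distinct values on this fiber. All of them are roots of the one-variable polynomial $\Psi(\ell,\cdot)$, which is non-zero for general $\ell$. The claim now follows from Theorem~\ref{thm: lower bound}.
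\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
L.~Asimow and B.~Roth, \textit{The rigidity of graphs}, Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

\bibitem{BEV}
E.~Bartzos, I.~Z.~Emiris, and R.~Vidunas, \textit{New upper bounds for the number of embeddings of minimally rigid graphs}, Discrete Comput. Geom. \textbf{68} (2022).

\bibitem{BR}
E.~D.~Bolker and B.~Roth, \textit{When is a bipartite graph a rigid framework?}, Pacific J. Math. \textbf{90} (1980), 27--44.

\bibitem{BS}
C.~Borcea and I.~Streinu, \textit{The number of embeddings of minimally rigid graphs}, Discrete Comput. Geom. \textbf{31} (2004), 287--303.

\bibitem{CGGKLS}
J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and J.~Schicho, \textit{The number of realizations of a Laman graph}, SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 94--125.

\bibitem{CR}
C.~Ciliberto and F.~Russo, \textit{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50.

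\bibitem{CDGGGS}
O.~Clarke, S.~Dewar, M.~Gallet, G.~Grasegger, D.~Green Tripp, and B.~Smith, \textit{Counting fibres of the Hadamard product using Bergman fans}, arXiv:2511.22646.

\bibitem{DG}
S.~Dewar and G.~Grasegger, \textit{The number of realisations of a rigid graph in Euclidean and spherical geometries}, Algebr. Comb. \textbf{7} (2024).

\bibitem{GT}
S.~J.~Gortler and D.~P.~Thurston, \textit{Generic global rigidity in complex and pseudo-Euclidean spaces}, in Rigidity and Symmetry, Fields Inst. Commun. \textbf{70}, Springer, 2014, 131--154.

\bibitem{GKT}
G.~Grasegger, C.~Koutschan, and E.~Tsigaridas, \textit{Lower bounds on the number of realizations of rigid graphs}, Exp. Math. \textbf{29} (2020), 125--136.

\bibitem{HS}
J.~Heintz and C.-P.~Schnorr, \textit{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing (1980), 262--272.

\bibitem{He}
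B.~Hendrickson, \textit{Conditions for unique graph realizations}, SIAM J. Comput. \textbf{21} (1992), 65--84.

\bibitem{JO}
B.~Jackson and J.~C.~Owen, \textit{Equivalent realisations of a rigid graph}, Discrete Appl. Math. \textbf{256} (2019), 42--58.

\bibitem{MS}
G.~Mali\'c and I.~Streinu, \textit{Computing circuit polynomials in the algebraic rigidity matroid}, SIAM J. Appl. Algebra Geom. \textbf{7} (2023).

\end{thebibliography}

\end{document}
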